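\documentclass[preprint,pre,floatfix]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\uv}{{\bm u}}
\newcommand{\xv}{{\bm x}}
\newcommand{\yv}{{\bm y}}
\newcommand{\hv}{{\bm h}}
\newcommand{\Gv}{{\bm G}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Temperature intermittency forces velocity intermittency in two
dimensional Rayleigh-Taylor turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of two dimensional (2d) Rayleigh-Taylor turbulence find a strongly
intermittent temperature, together with a velocity that follows Bolgiano
scaling up to corrections too small to be established. We show from the
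Boussinesq equations, with no closure, that these two behaviours cannot both
persist at large Rayleigh number if the temperature exponents are isotropic.
We prove an inequality between temperature and velocity increments that holds
at every scale, for every order $p\ge2$ and for all Rayleigh and Prandtl
numbers. For isotropic temperature exponents it gives
$\zeta_u(2p)\le p+\zeta_\theta(p)$. The published temperature exponents then
require $\zeta_u(8)\le4.6$ and $\zeta_u(16)\le8.8$, against the Bolgiano values
$4.8$ and $9.6$, and their saturation limits the asymptotic slope of $\zeta_u$
to $1/2$. Explicit steady inviscid solutions attain equality at all orders
$p\ge2$ at once. We also bound from below the velocity increments conditioned
on temperature fronts, and the hyper-flatness of velocity gradients.
\end{abstract}

\maketitle

\section{Introduction}

A cold fluid resting on a hot one is Rayleigh-Taylor (RT) unstable, and the
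two mix in a turbulent layer whose width $L(t)$ grows with time \cite{review}.
In two dimensions buoyancy is expected to compete with inertia at all inertial
scales $R$. Chertkov \cite{chertkov} deduced from this the Bolgiano laws
\be\label{eq:bolgiano}
\delta_R\theta\sim\Delta T\,(R/L)^{1/5},\qquad \delta_Ru\sim U\,(R/L)^{3/5},
\ee
where $\Delta T$ is the initial temperature jump and $U$ the large scale
velocity. The structure functions of order $p$ would then have exponents
$\zeta_\theta(p)=p/5$ and $\zeta_u(p)=3p/5$.

Numerical work has found that the two fields behave very differently. Celani,
Mazzino and Vozella \cite{celani06} observed Bolgiano scaling for the velocity
and anomalous scaling for the temperature. Biferale {\it et al.}
\cite{biferale} measured $\zeta_\theta(p)\simeq0.6,\,0.7,\,0.8$ for $p=4,6,8$,
and found no deviation for the velocity at orders 4 and 6. They also saw a slow
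growth of the velocity flatness, and left open whether the velocity is
intermittent. Zhou \cite{zhou} found that $\zeta_\theta$ saturates at
$0.78\pm0.15$, and reported similar results for horizontal and vertical
separations. In stationary 2d convection the accepted picture is a
self-similar, nearly Gaussian velocity carrying a temperature whose exponents
saturate \cite{celani02}. The same contrast appears in recent simulations
\cite{fossella}.

Theory has not decided the question. The closest work is that of Ching and
Cheng \cite{ching}, who postulated a refined similarity law for an active
scalar and tested it in a shell model. Their formulas imply
$\zeta_u(2p)=p+\zeta_\theta(p)$, as does a pointwise use of the balance between
inertia and buoyancy. That balance is an assumption, however. In the fluid
equations buoyancy can also be taken up by pressure or by time dependence, and
the high order moments come from rare events that need not obey it. The exact
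inequalities known for advected scalars \cite{eyink} rest on the flux of
scalar variance and make no use of buoyancy.

Here we derive one half of this relation from the equations of motion. Write
$\Delta_\theta(p)=\zeta_\theta(p)-p/5$ and $\Delta_u(p)=\zeta_u(p)-3p/5$. If the
temperature exponent of order $p\ge2$ is positive and isotropic, then
\be\label{eq:main}
\zeta_u(2p)\le p+\zeta_\theta(p),\qquad\text{that is,}\qquad
\Delta_u(2p)\le\Delta_\theta(p).
\ee
Thus a negative correction to the temperature exponent forces a correction at
least as large for the velocity, at twice the order. The underlying estimate
needs no hypothesis on isotropy, scaling or dissipation.

Section \ref{sec:RT} fixes the notation. Section \ref{sec:method} derives the
balance on which the analysis rests, and constructs exact solutions which show
that (\ref{eq:main}) is optimal. Section \ref{sec:small} proves the results on
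structure functions, fronts and gradients. Section \ref{sec:concl} discusses
their scope. All measured values are quoted from the literature.

\section{Rayleigh-Taylor systems}\label{sec:RT}

We consider smooth solutions, periodic in $x$, of the Boussinesq equations
\be\label{eq:B}
D_t\uv=-\nabla P+g\theta\,{\bm e}_z+\nu\nabla^2\uv,\qquad
D_t\theta=\kappa\nabla^2\theta,\qquad\nabla\cdot\uv=0 .
\ee
Here $\xv=(x,z)$, $D_t=\partial_t+\uv\cdot\nabla$, $\nu,\kappa\ge0$, and $g$ is
gravity divided by the mean temperature. We assume that the values of $\theta$
lie in an interval of length $\Delta T$. For RT initial data this is the
maximum principle. We set $U=(g\Delta TL)^{1/2}$.

The flow is neither homogeneous nor stationary, so we average over a window
$W$. It is the product of one horizontal period, an interval of heights and an
interval of times. Let $W_0$ be a smaller window of the same kind. Fix a smooth
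cutoff $\psi(z,t)\in[0,1]$ that equals 1 on $W_0$ and vanishes near the
boundary of $W$. We write $\av{f}$ for the mean of $f$ over $W$, and over an
ensemble of realizations if there is one. We also put
\[
\av{f}_0=\av{{\bf 1}_{W_0}f},\qquad \|f\|_q=\av{|f|^q}^{1/q},\qquad
\sigma_q=\|D_t\psi\|_q .
\]
The rate $\sigma_q$ is the only trace of the large scales in our estimates. It
is of order $U/L$ for a window of height $\sim L$ and duration $\sim L/U$, if
$\|u_z\|_q\sim U$. Some time averaging is necessary, since at a single instant
$\uv$ and $\theta$ can be prescribed independently. All moments that appear
are assumed finite, and all separations are smaller than the distance from $W$
to any wall.

With $\delta_\hv f=f(\xv+\hv,t)-f(\xv,t)$, the structure functions are
\be\label{eq:sf}
\begin{aligned}
S_u^{(q)}(R)&=\sup_{|\hv|\le R}\av{|\delta_\hv\uv|^q},\\
S_\theta^{(p)}(R)&=\sup_{|\hv|\le R}\av{|\delta_\hv\theta|^p},\\
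S_{\theta,x}^{(p)}(R)&=\av{|\delta_{R{\bm e}_x}\theta|^p}_0 .
\end{aligned}
\ee
The last one, with horizontal separations, is the type of quantity measured in
\cite{biferale}. We abbreviate $A_q=[S_u^{(q)}]^{1/q}$ and
$B_s=[S_\theta^{(s)}]^{1/s}$, with $B_\infty=\Delta T$.

Fix a smooth kernel $\phi\ge0$ with unit integral, supported in the unit disc,
and let $\bar f(\xv)=\int\phi(\yv)f(\xv+R\yv)\,d\yv$. The coarse-grained
horizontal temperature increment and its size are
\be
Y=R\,\partial_x\bar\theta,\qquad H_p(R)=\av{|Y|^p}_0^{1/p}.
\ee

To define exponents, take a sequence of flows with $\nu,\kappa\to0$, in units
where $g=\Delta T=L=1$. The heights and times of the windows are fixed, and the
moments of $\uv$ in a neighbourhood of $W$ are assumed bounded along the
sequence. The exponent of a structure function $S$ of order $q$ is
\be\label{eq:zeta}
\sup\bigl\{\tau\in[0,q]:\ \limsup S(R)=O(R^\tau)\ \text{as }R\to0\bigr\},
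\ee
where the $\limsup$ is along the sequence at fixed $R$. This is the usual
exponent whenever there is a power law. We denote by $\zeta_u$, $\zeta_\theta$,
$\zeta_{\theta,x}$ and $\zeta_H$ the exponents of the three functions
(\ref{eq:sf}) and of $H_p^p$.

One always has $\zeta_\theta(p)\le\zeta_{\theta,x}(p)$. We call the exponent
{\it isotropic} when equality holds. This means that no direction, and no part
of $W$ outside $W_0$, has a smaller exponent than the horizontal direction in
$W_0$. It places no condition on prefactors. Some condition of this kind is
needed for (\ref{eq:main}), because $\uv=0$ with an arbitrary profile
$\theta(z)$ solves (\ref{eq:B}) when $\kappa=0$.

\section{Analytical method \& validation steps}\label{sec:method}

\subsection{The coarse-grained balance}

A horizontal temperature difference exerts a torque. Within one turnover time,
either the torque spins up the fluid or the temperature difference is removed
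by advection. Both outcomes require a velocity increment. To make this
quantitative we follow the coarse-grained vorticity along fluid paths. We use
commutator formulas of the type introduced in \cite{cet,duchon}. Material
derivatives of coarse-grained fields were estimated by Isett \cite{isett} for
the Euler equations.

In this subsection $C$ depends only on $\phi$. For a smooth kernel $k$
supported in the unit disc, put $k[f](\xv)=\int k(\yv)f(\xv+R\yv)\,d\yv$. Then
\[
D_t\,k[f]=k[D_tf]-\int k(\yv)\,\delta_{R\yv}\uv\cdot(\nabla f)(\xv+R\yv)\,d\yv .
\]
Now $(\nabla f)(\xv+R\yv)=R^{-1}\nabla_\yv\delta_{R\yv}f$, and
$\delta_{R\yv}\uv$ is divergence free in $\yv$. Integration by parts gives
\be\label{eq:comm}
\begin{aligned}
D_t\,k[f]&=k[D_tf]+\frac1R\int(\nabla k\cdot\delta_{R\yv}\uv)\,
\delta_{R\yv}f\,d\yv,\\
k[\nabla^2f]&=\frac1{R^2}\int(\nabla^2k)\,\delta_{R\yv}f\,d\yv .
\end{aligned}
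\ee

Choose $(K_1,K_2)=(\partial_2\phi,-\partial_1\phi)$. This vector kernel has
zero integral and zero divergence. With
$\omega=\partial_xu_z-\partial_zu_x$ we have
\[
X:=K_1[u_x]+K_2[u_z]=R\,\bar\omega,\qquad K_2[\theta]=Y,\qquad
K_1[\partial_xP]+K_2[\partial_zP]=0 .
\]
The pressure therefore drops out, and (\ref{eq:B}) gives
\be\label{eq:XY}
D_tX=gY+E_1,\qquad D_tY=E_2,
\ee
where $E_1$ and $E_2$ collect the integrals in (\ref{eq:comm}). To bound them,
define local mean square increments and a local rate by
\[
a^2=\frac1\pi\int_{|\yv|<1}|\delta_{R\yv}\uv|^2d\yv,\qquad
d^2=\frac1\pi\int_{|\yv|<1}|\delta_{R\yv}\theta|^2d\yv,\qquad
\Omega=\frac aR+\frac{\nu+\kappa}{R^2}.
\]
By the Cauchy-Schwarz inequality, at every point,
\be\label{eq:point}
|X|\le Ca,\qquad|Y|\le Cd,\qquad|E_1|\le Ca\Omega,\qquad|E_2|\le Cd\Omega .
\ee
By Jensen's inequality, $\|a\|_q\le A_q(R)$ and $\|d\|_s\le B_s(R)$ for
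$q,s\ge2$.

Let $F$ be any $C^1$ function and let $\chi=\psi^j$ with $j\ge1$. Since $\uv$
is divergence free and $\chi$ vanishes near the boundary of $W$, we have
$\av{D_t(\chi XF(Y))}=0$. Inserting (\ref{eq:XY}) gives the exact balance
\be\label{eq:balance}
g\av{\chi\,YF(Y)}=-\av{\chi F(Y)E_1+\chi XF'(Y)E_2+XF(Y)D_t\chi}.
\ee
Every term on the right contains a velocity increment. The choice of $F$
selects the temperature events that we wish to examine.

\subsection{Exact solutions}

The following flows show how much can be deduced from the equations.

\begin{proposition}\label{prop:sharp}
Let $\zeta:[0,\infty)\to[0,1]$ be concave, nondecreasing and positive for
$p>0$. There is a uniformly bounded sequence of smooth steady solutions of
(\ref{eq:B}), with $g=1$ and $\nu=\kappa=0$, such that for every $p\ge2$
\[
\zeta_\theta(p)=\zeta_{\theta,x}(p)=\zeta(p),\qquad\zeta_u(2p)=p+\zeta(p).
\]
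\end{proposition}

The building block is Gerstner's wave \cite{gerstner}, with the velocity
rescaled on each streamline as in Yih's transformation \cite{yih}. Localizing
steady flows in this way, and superposing rescaled copies, are ideas taken from
\cite{gavrilov,clv}.

\medskip
\pf For $\xi\in\mathbb R$ and $b<0$ let
\[
\Gamma(\xi,b)=(\xi-e^b\sin\xi,\ b+e^b\cos\xi).
\]
This map is the gradient of $(\xi^2+b^2)/2+e^b\cos\xi$, whose Hessian has
eigenvalues $1\pm e^b>0$. It is therefore a diffeomorphism onto its image, with
Jacobian $J=1-e^{2b}$. Regarding $b$ as a function of $\xv$, we have
$J\nabla b=(e^b\sin\xi,\,1-e^b\cos\xi)$. The field ${\bm v}=\partial_\xi\Gamma$
is divergence free, because $J$ does not depend on $\xi$. It satisfies
\[
{\bm v}\cdot\nabla b=0,\qquad
{\bm v}\cdot\nabla{\bm v}=\partial_\xi^2\Gamma=J\nabla b-{\bm e}_z .
\]
Take a smooth $w\not\equiv0$ supported in $(-2,-1)$, with $|w|\le1$. Then
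\[
\uv_*=w(b)\,{\bm v},\qquad\theta_*=-w(b)^2,\qquad P_*=-\int^bw^2J\,db
\]
is a steady inviscid solution. Extend $\uv_*$ and $\theta_*$ by zero. The field
$\theta_*{\bm e}_z-\uv_*\cdot\nabla\uv_*$ remains smooth and curl free, so we
obtain a solution in the whole plane. It has period $2\pi$ in $x$ and is
supported in $-3<z<0$. Both $\uv_*$ and $\theta_*$ depend on $x$. For
$\mu,\ell>0$ the pair $\sqrt{\mu\ell}\,\uv_*(\xv/\ell)$,
$\mu\theta_*(\xv/\ell)$ is again a solution. So is any finite sum of vertical
translates of such pairs lying in disjoint strips.

Taking supporting lines at a dense set of points, write
$\zeta(p)=\inf_k(h_kp+c_k)$ for $p\ge2$, with $h_k\ge0$ and $0\le c_k\le1$. Let
$k=k(n)$, $n\ge1$, take each value infinitely often. At level $n$ use $N_n$
copies of the block, where
\[
\ell_n=2^{-n},\qquad\mu_n=\ell_n^{h_k},\qquad
N_n=\lceil n^{-2}\ell_n^{c_k-1}\rceil .
\]
Then $n^{-2}\ell_n^{c_k}\le N_n\ell_n\le2\ell_n^{c_k}$. The total thickness is
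$3\sum N_n\ell_n\le3\sum(n^{-2}+2^{-n})<8$. We place all copies in disjoint
strips inside $W_0$. The $j$th flow of the sequence consists of the levels
$n\le j$.

A pair of points meets at most two strips. Hence, uniformly in $j$,
\[
S_\theta^{(p)}(R)\le C\sum_nN_n\ell_n\mu_n^p\min(1,R/\ell_n)^p
\le C\sum_n\ell_n^{\zeta(p)}\min(1,R/\ell_n)^p\le CR^{\zeta(p)},
\]
where the last step uses $0<\zeta(p)<p$. For the lower bound choose $r_0>0$
with $\delta_{r_0{\bm e}_x}\theta_*\not\equiv0$. Horizontal increments do not
couple different strips, so for $j\ge n$
\[
S_{\theta,x}^{(p)}(r_0\ell_n)\ge cN_n\ell_n\mu_n^p
\ge c\,n^{-2}\ell_n^{h_kp+c_k}.
\]
Each $k$ occurs infinitely often, so $\zeta_{\theta,x}(p)\le\zeta(p)$. This
proves the claim for the temperature. For the velocity at order $2p$ the same
two estimates hold with $\mu_n^p$ replaced by $(\mu_n\ell_n)^p$, since
$0<p+\zeta(p)<2p$. \eop

\section{Small scales statistics}\label{sec:small}

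\subsection{Scale-by-scale statistics}

Our basic estimate holds for every smooth flow.

\begin{theorem}\label{thm:basic}
Let $p\ge2$ and $p\le s\le\infty$, and define $q$ by $2/q+1/s=2/p$. At every
scale $R$,
\be\label{eq:basic}
g\,H_p^2\le Cp\,B_s\,A_q\left(\frac{A_q}{R}+\frac{\nu+\kappa}{R^2}
+\sigma_q\right),
\ee
where $C$ depends only on $\phi$.
\end{theorem}

\pf Take $F(Y)=|Y|^{p-2}Y$ and $\chi=\psi^p$ in (\ref{eq:balance}). Then
\[
|F|\le C|Y|^{p-2}d,\qquad F'=(p-1)|Y|^{p-2},\qquad
|D_t\chi|\le p\,\psi^{p-1}|D_t\psi| .
\]
With (\ref{eq:point}) and $\psi\le1$ this gives
\[
g\|\psi Y\|_p^p\le Cp\av{|\psi Y|^{p-2}\,d\,a\,(\Omega+|D_t\psi|)}.
\]
Since $(p-2)/p+1/s+1/q+1/q=1$, H\"older's inequality bounds the average on the
right by
\[
\|\psi Y\|_p^{p-2}\,\|d\|_s\,\|a\|_q\,(\|\Omega\|_q+\sigma_q).
\]
Divide by $\|\psi Y\|_p^{p-2}$ and use $H_p\le\|\psi Y\|_p$. \eop

The three terms in (\ref{eq:basic}) are the rates of inertial, molecular and
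large scale processes. We will use the cases $(q,s)=(2p,p)$ and
$(q,s)=(p,\infty)$.

To pass from $H_p$ to ordinary increments, split
$\theta=\bar\theta+(\theta-\bar\theta)$. Minkowski's inequality gives
$\|\theta-\bar\theta\|_p\le B_p(R)$, and the windows are invariant under
horizontal shifts. Hence, for all $r,R>0$,
\be\label{eq:split}
\bigl[S_{\theta,x}^{(p)}(r)\bigr]^{1/p}\le\frac rR\,H_p(R)+2B_p(R).
\ee
We first draw the consequence at finite Rayleigh number, in units where
$g=\Delta T=L=1$.

\begin{corollary}\label{cor:finite}
Let $p\ge2$, $0<\zeta\le p$ and $\beta=\zeta/p$. Suppose that
$\sigma_{2p}\le\sigma_*$ and that, for some $c_\pm>0$,
\be\label{eq:hyp}
S_{\theta,x}^{(p)}(R)\ge(c_-R^\beta)^p,\qquad
S_\theta^{(p)}(R)\le(c_+R^\beta)^p\qquad(\eta\le R\le R_0\le1).
\ee
There are $c,\epsilon>0$, depending only on $\phi,p,\zeta,c_\pm$ and
$\sigma_*$, such that
\be\label{eq:lower}
S_u^{(2p)}(R)\ge c\,R^{\,p+\zeta}\qquad\text{for}\qquad
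\max\bigl\{\eta,(\nu+\kappa)^{2/(3+\beta)}\bigr\}\le R\le\epsilon R_0 .
\ee
\end{corollary}

\pf Choose $\epsilon\le1$ with $c_-\epsilon^{-\beta}\ge3c_+$. Then
(\ref{eq:split}) with $r=R/\epsilon$ gives $H_p(R)\ge\epsilon c_+R^\beta$.
Write $A_{2p}=\vartheta R^{(1+\beta)/2}$. Theorem \ref{thm:basic} with
$(q,s)=(2p,p)$ gives
\[
\epsilon^2c_+\le Cp\,\vartheta\left(\vartheta+(\nu+\kappa)R^{-(3+\beta)/2}
+\sigma_*R^{(1-\beta)/2}\right)\le Cp\,\vartheta(\vartheta+1+\sigma_*).
\]
This bounds $\vartheta$ from below. \eop

For $\zeta\le p/5$ and $\nu+\kappa\le1$, the molecular cutoff in
(\ref{eq:lower}) is at most $(\nu+\kappa)^{5/8}$, the dissipative scale of
Bolgiano theory. So the bound extends over the whole inertial range. If also
$S_u^{(2)}\le CR^{6/5}$ there, the velocity hyper-flatness obeys
\be\label{eq:flat}
S_u^{(2p)}(R)\big/\bigl[S_u^{(2)}(R)\bigr]^p\ge c'\,R^{\,\zeta-p/5}.
\ee
It grows toward small scales whenever $\zeta<p/5$.

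The asymptotic statement requires no exact power laws, and it allows for
anisotropy.

\begin{theorem}\label{thm:exp}
Let $p\ge2$. If $\zeta_\theta(p)>0$, then
\be\label{eq:exp}
\zeta_u(2p)\le p+\zeta_\theta(p)
+2p\left(1-\frac{\zeta_\theta(p)}{\zeta_{\theta,x}(p)}\right).
\ee
In particular (\ref{eq:main}) holds when the temperature exponent is
isotropic. With no condition on the temperature exponents,
\be\label{eq:expH}
\zeta_u(p)\le p/2+\zeta_H(p).
\ee
\end{theorem}

\pf We may assume that the velocity exponent in question is positive. Take
$0<\alpha<\zeta_u(2p)/2p$ and $0<\beta<\zeta_\theta(p)/p$, so that
$\alpha,\beta<1$. Pass to the $\limsup$ along the sequence at fixed $R$. The
molecular term in (\ref{eq:basic}) disappears, and $\sigma_{2p}$ stays bounded.
From $A_{2p}=O(R^\alpha)$ and $B_p=O(R^\beta)$ we get
\[
H_p=O(R^\gamma),\qquad\gamma=\alpha+(\beta-1)/2 .
\]
Put $m=1+\beta-\gamma=(3+\beta)/2-\alpha$, and note that $m>\beta$. With
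$R=r^{1/m}$, both terms on the right of (\ref{eq:split}) are $O(r^{\beta/m})$.
Thus $\zeta_{\theta,x}(p)\ge p\beta/m$, which is equivalent to
\[
\alpha\le\frac{3+\beta}2-\frac{p\beta}{\zeta_{\theta,x}(p)} .
\]
Letting $\alpha$ and $\beta$ increase to their upper limits gives
(\ref{eq:exp}).

For (\ref{eq:expH}) use $(q,s)=(p,\infty)$. This gives
$H_p=O(R^{\alpha-1/2})$ for every $0<\alpha<\zeta_u(p)/p$. \eop

\begin{table}
\begin{center}
\begin{tabular}{|c|c||c|c|c|}
\hline
$p$ & $\zeta_\theta(p)$, Ref.~\cite{biferale} & $2p$ &
Bolgiano $\zeta_u(2p)$ & upper bound on $\zeta_u(2p)$\\
\hline
4 & $0.6\pm0.06$ & 8 & 4.8 & $4.6\pm0.06$\\
6 & $0.7\pm0.07$ & 12 & 7.2 & $6.7\pm0.07$\\
8 & $0.8\pm0.1$ & 16 & 9.6 & $8.8\pm0.1$\\
\hline
\end{tabular}
\caption{Bounds given by (\ref{eq:main}) when the measured temperature
exponents are taken to be asymptotic and isotropic. The uncertainties are
those of the measurement.}
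\label{tab:bounds}
\end{center}
\end{table}

Table \ref{tab:bounds} applies (\ref{eq:main}) to the data of \cite{biferale}.
In each row the Bolgiano value exceeds the bound by more than three times the
quoted uncertainty. Conversely, if the velocity has Bolgiano exponents at all
orders, then positive isotropic temperature exponents satisfy
$\zeta_\theta(p)\ge p/5$ for all $p\ge2$, and they cannot saturate.

If isotropic temperature exponents do saturate at $\zeta_\infty$, then
\be\label{eq:sat}
\zeta_u(q)\le q/2+\zeta_\infty\qquad(q\ge4).
\ee
The asymptotic slope is at most $1/2$, in place of $3/5$. Exact isotropy is not
needed for this departure. If $\zeta_\theta$ and $\zeta_{\theta,x}$ saturate at
values whose ratio is $\lambda_\infty$, then (\ref{eq:exp}) bounds the slope by
$3/2-\lambda_\infty$. This is below $3/5$ for $\lambda_\infty>9/10$. If
$\zeta_H$ saturates, (\ref{eq:expH}) gives the slope $1/2$ without any
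information on vertical increments.

By Proposition \ref{prop:sharp}, the bounds (\ref{eq:main}) and (\ref{eq:sat})
cannot be improved in the class of flows considered. For example,
\[
\zeta(p)=\min\{p/5,\ 2/5+p/20,\ 4/5\}
\]
reproduces the three measured exponents, and the corresponding flows attain
every entry in the last column of Table \ref{tab:bounds}. They also have
$\zeta_u(4)=2.4$ and $\zeta_u(6)=3.55$. So the corrections at the two orders
fitted in \cite{biferale} can be as small as $0$ and $-0.05$, even though those
at higher orders must be substantial.

\subsection{Fronts}

High order moments converge slowly in simulations. A different choice of $F$
in (\ref{eq:balance}) gives a second order statement, and shows where the large
velocity increments are located.

For $0<\lambda\le\Delta T$ let ${\cal F}=\{|Y|>\lambda\}$ be the set of fronts
at scale $R$, and suppose that it has positive measure in $W$. Define
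\[
a_{\cal F}^2=\frac{\av{a^2{\bf 1}_{\cal F}}}{\av{{\bf 1}_{\cal F}}},\qquad
\sigma_{\cal F}^2=\frac{\av{|D_t\psi|^2{\bf 1}_{\cal F}}}{\av{{\bf 1}_{\cal F}}},
\qquad
\varrho=\frac{\av{{\bf 1}_{\{|Y|\ge2\lambda\}}}_0}{\av{{\bf 1}_{\cal F}}}.
\]

\begin{theorem}\label{thm:front}
With $C$ depending only on $\phi$,
\be\label{eq:front}
g\lambda^2\varrho\le C\,\Delta T\,a_{\cal F}
\left(\frac{a_{\cal F}}R+\frac{\nu+\kappa}{R^2}+\sigma_{\cal F}\right).
\ee
\end{theorem}

\pf Take $\chi=\psi$ and an odd $C^1$ function $F$ with $F=0$ on $[0,\lambda]$,
$F=1$ on $[2\lambda,\infty)$ and $0\le F'\le2/\lambda$. The left side of
(\ref{eq:balance}) is at least $2g\lambda\varrho\av{{\bf 1}_{\cal F}}$. By
(\ref{eq:point}) and $d\le\Delta T$, the right side is at most
\[
C\,\frac{\Delta T}{\lambda}\av{{\bf 1}_{\cal F}\,a\,(\Omega+|D_t\psi|)}.
\]
The Cauchy-Schwarz inequality gives (\ref{eq:front}). \eop

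Let $\lambda$ be a fixed fraction of $\Delta T$. Suppose that $\varrho$ is
bounded below, as happens when the tail of the distribution of $Y$ keeps its
shape as $R$ varies. Suppose also that $\sigma_{\cal F}\le CU/L$. Solving the
quadratic inequality (\ref{eq:front}) gives
\be\label{eq:half}
a_{\cal F}\ge c\,U\,(R/L)^{1/2}\qquad\text{for}\qquad
\bigl[(\nu+\kappa)^2/(g\Delta T)\bigr]^{1/3}\le R\le L .
\ee
This holds however rare the fronts are. It exceeds the Bolgiano increment
(\ref{eq:bolgiano}) by a factor proportional to $(L/R)^{1/10}$. That factor
changes by only $1.6$ over two decades, so it is easy to miss.

\subsection{Gradients}

The clearest sign of velocity intermittency in \cite{biferale} was the growth
of the gradient flatness with the Rayleigh number. We now relate the gradients
of the two fields directly, without assuming an inertial range. The molecular
terms are no longer small. We control them by adding a convex function to the
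cross term used in (\ref{eq:balance}), a device familiar from hypocoercivity
\cite{villani}.

\begin{theorem}\label{thm:grad}
Let $p\ge3$ and $\nu,\kappa>0$, and put
$\sigma'=\sigma_{2p}+(\nu+\kappa)\sup|\nabla\psi|^2$. Then
\be\label{eq:grad}
g^p\av{|\partial_x\theta|^p}_0\le C\bigl(\|\nabla\uv\|_{2p}+\sigma'\bigr)
\bigl(\|\nabla\uv\|_{2p}^2+g\|\nabla\theta\|_p\bigr)^{p-1/2},
\ee
where $C$ depends only on $p$ and $Pr=\nu/\kappa$. If moreover
$\av{|\nabla\theta|^p}\le M^p\av{|\partial_x\theta|^p}_0$, then
\be\label{eq:grad2}
g^p\av{|\partial_x\theta|^p}_0\le C(p,Pr,M)\,
\bigl(\|\nabla\uv\|_{2p}+\sigma'\bigr)^{2p}.
\ee
\end{theorem}

\pf With $\Gv=g\nabla\theta$, and summing over repeated indices,
\[
D_t\omega=G_1+\nu\nabla^2\omega,\qquad
D_tG_i=-(\partial_iu_j)G_j+\kappa\nabla^2G_i .
\]
Put $m=p-1/2>2$ and $\rho=(\omega^4+|\Gv|^2)^{1/2}$, and define
\[
\Phi=\omega G_1\rho^{p-2},\qquad\Psi_1=(\rho+\omega^2)^m,\qquad
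\Psi_2=|\omega|^{2m}+|\Gv|^m .
\]
These functions of $(\omega,\Gv)$ are homogeneous of degree $2m$ under
$(\omega,\Gv)\to(l\omega,l^2\Gv)$. They are $C^2$, also at the origin, because
$m>2$. To such a function $V$ we associate the quadratic form
\[
Q_V(\omega',\Gv')=\nu V_{\omega\omega}\,\omega'^2
+(\nu+\kappa)V_{\omega G_i}\,\omega'G_i'+\kappa V_{G_iG_j}G_i'G_j' .
\]

{\it Step 1: choice of $V$.} Consider the compact set on which $\rho=1$ and
$\omega'^2+|\Gv'|^2=1$. There $Q_{\Psi_2}\ge0$, and it can vanish only if
$\omega=0$ or $\Gv=0$. At such points the mixed derivatives of $\Psi_1$ vanish,
since $\Psi_1$ is even in $\omega$ and in $\Gv$ separately. Its diagonal blocks
are positive definite there, as one reads from
\[
\begin{aligned}
\Psi_1&=\bigl(|\Gv|+\omega^2+O(\omega^4)\bigr)^m&&\text{near }\omega=0,\\
\Psi_1&=\bigl(2\omega^2+|\Gv|^2/(2\omega^2)+O(|\Gv|^4)\bigr)^m
&&\text{near }\Gv=0 .
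\end{aligned}
\]
So $Q_{\Psi_1}>0$ wherever $Q_{\Psi_2}=0$. By compactness,
$Q_{\Psi_1}+M_2Q_{\Psi_2}>0$ on the whole set for large $M_2$. We then take
$M_1$ so large that
\[
V=M_1(\Psi_1+M_2\Psi_2)-\Phi
\]
has $Q_V\ge\nu+\kappa$ on that set. The constants $M_1$ and $M_2$ depend only
on $p$ and $Pr$. By homogeneity, everywhere,
\be\label{eq:Q}
Q_V(\omega',\Gv')\ge(\nu+\kappa)
\bigl(\rho^{m-1}\omega'^2+\rho^{m-2}|\Gv'|^2\bigr).
\ee
Homogeneity also gives $|V|\le C\rho^m$, $|V_\omega|\le C\rho^{m-1/2}$ and
$|V_{\Gv}|\le C\rho^{m-1}$. Direct differentiation gives
$|\partial_\omega\Psi_i|\le C|\omega|\rho^{m-1}$ and
\[
G_1\Phi_\omega=G_1^2\rho^{p-2}\bigl(1+2(p-2)\omega^4/\rho^2\bigr)\ge|G_1|^p .
\]
It follows that
\be\label{eq:prod}
V_\omega G_1-V_{G_i}(\partial_iu_j)G_j\le-|G_1|^p+C|\nabla\uv|\,\rho^m .
\ee

{\it Step 2: the balance for $V$.} We use $\av{D_t(\psi^2V)}=0$ and integrate
the molecular terms by parts. With (\ref{eq:prod}) this gives
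\[
\begin{aligned}
&\av{\psi^2|G_1|^p}+\sum_j\av{\psi^2Q_V(\partial_j\omega,\partial_j\Gv)}\\
&\qquad\le C\av{(|\nabla\uv|+|D_t\psi|)\rho^m}
-2\av{\psi\nabla\psi\cdot(\nu V_\omega\nabla\omega+\kappa V_{G_i}\nabla G_i)} .
\end{aligned}
\]
By (\ref{eq:Q}) and Young's inequality, the last term is at most the $Q_V$ term
on the left plus $C(\nu+\kappa)\av{|\nabla\psi|^2\rho^m}$. Therefore
\[
\av{|G_1|^p}_0\le C\av{\bigl(|\nabla\uv|+|D_t\psi|
+(\nu+\kappa)|\nabla\psi|^2\bigr)\rho^m}.
\]
Since $1/(2p)+m/p=1$ and $\rho\le2|\nabla\uv|^2+|\Gv|$, H\"older's inequality
gives (\ref{eq:grad}).

Finally, put $Z=\av{|G_1|^p}_0^{1/p}$ and $\Lambda=\|\nabla\uv\|_{2p}+\sigma'$.
Either $Z\le\Lambda^2$, or (\ref{eq:grad}) gives
$Z^p\le C\Lambda[(1+M)Z]^{p-1/2}$. In both cases (\ref{eq:grad2}) follows. \eop

When the gradients exceed the large scale rate,
$\|\nabla\uv\|_{2p}\ge\sigma'$, the bound (\ref{eq:grad2}) becomes
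\be\label{eq:gradflat}
\frac{\av{|\nabla\uv|^{2p}}}{\av{|\nabla\uv|^2}^{p}}\ge c\,{\cal R}^{p/2}\,
\frac{\av{|\partial_x\theta|^p}_0}{\av{|\partial_x\theta|^2}_0^{p/2}},\qquad
{\cal R}=\frac{g^2\av{|\partial_x\theta|^2}_0}{\av{|\nabla\uv|^2}^2}.
\ee
Chertkov's theory predicts the dissipation rates
$\epsilon_\theta\sim\Delta T^2/t$ and
$\epsilon_\nu\sim g\Delta T(\nu/t)^{1/2}$, and both time dependences were
confirmed in \cite{zhou}. If a fixed fraction of $\epsilon_\theta$ comes from
horizontal gradients, these laws give ${\cal R}\sim Pr$, independently of the
Rayleigh number. For bounded $M$, the eighth order hyper-flatness of
$\nabla\uv$ must then grow at least as fast as the fourth order flatness of
$\partial_x\theta$. The growth fitted in \cite{biferale} for the temperature
gradient flatness is $Ra^{0.15\pm0.05}$.

\section{Conclusions and further developments}\label{sec:concl}

We have shown that three properties commonly attributed to 2d RT turbulence
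are incompatible in the limit of large Rayleigh number: (i) Bolgiano exponents
for the velocity at all orders; (ii) a temperature exponent
$0<\zeta_\theta(p)<p/5$ at some order $p\ge2$; (iii) isotropy of that exponent.
If (ii) and (iii) hold, as the simulations indicate, the question left open in
\cite{biferale} is settled: the velocity is intermittent, with
$\Delta_u(2p)\le\Delta_\theta(p)$.

Properties (ii) and (iii) are inputs, and we have not derived them from the
equations. The theorems leave open that the temperature anomaly fades at higher
Rayleigh numbers, or that the sharpest fronts become horizontal. Either outcome
would also change the accepted picture. Our bounds concern the largest velocity
increment over directions and components, so they apply to a single component
only if the velocity exponents are isotropic too. The flows of Proposition
\ref{prop:sharp} are steady and inviscid, and we do not know whether RT
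turbulence itself attains equality in (\ref{eq:main}).

The most accessible test is (\ref{eq:half}). It involves only a conditional
second moment and could be checked on existing data. Theorems
\ref{thm:basic}--\ref{thm:front} also hold in three dimensions, with the same
proofs and the kernel $(\partial_3\phi,0,-\partial_1\phi)$. They therefore
constrain any Bolgiano range in Rayleigh-B\'enard convection as well, at
scales smaller than the distance to the walls.

\end{document}
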